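\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gain}{\mathsf{Gain}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strategizing against the Best Learner:\\ Minimax Rates of Manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much more than the Stackelberg value can an optimizer extract from a learner who is trying to stop him? Deng, Schneider and Sivan showed that no-swap-regret learning limits this excess to $o(T)$ over $T$ rounds. Their bound contains a game-dependent constant, which is unbounded even with three actions. We show that a better learner needs no such constant. A learner with $N$ actions who knows her own payoff matrix can keep the excess to $\tilde O(\sqrt{NT}+N^3)$ in every game, however many actions the optimizer has, and the leading term is optimal up to logarithms. When the learner sees only her rewards, every algorithm can be made to concede $\tilde\Omega(N^{2/3}\sqrt T)$, so resisting manipulation is polynomially harder than minimizing swap regret. For such learners and $b$-bit payoffs, we give an algorithm that concedes $O(N\sqrt{T\log(NTb)})$ and a polynomial-time algorithm that concedes $\tilde O(N^{3/2}\sqrt{bT})$.
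\end{abstract}

\section{Introduction}

A \emph{learner} with $N$ actions plays a bimatrix game for $T$ rounds against an \emph{optimizer} whose payoffs she does not know. \citet{DSS19} proved that, in games without weakly dominated actions, the optimizer can secure essentially his Stackelberg value $V$ per round against any no-regret learner. They also proved that he gets at most $VT+C_G\cdot(\text{swap regret})$, where $C_G$ depends on the game. This is the standard reason for regarding no-swap-regret algorithms as safe against manipulation.

The constant $C_G$ is a condition number. Swap regret is measured in the learner's utility and manipulation in the optimizer's, and a mistake that costs her $2^{-b}$ may be worth $1$ to him. As a result, for every horizon $T$ there is a three-action game in which the Blum--Mansour algorithm concedes $T/4$ beyond $VT$ (Proposition~\ref{prop:standard}). Is this a defect of the known algorithms, or is it unavoidable? How much can the optimizer extract from the \emph{best} learner, in the worst game? Is swap regret the right measure of this quantity?

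\paragraph{Our results.}
Call the optimizer's total utility minus $VT$ his \emph{excess}. A learner is \emph{game-aware} if she knows her own payoff matrix. She is \emph{game-agnostic} if she only sees, after each round, what each of her actions would have earned.

Our main result determines the minimax excess against game-aware learners. In every game, some learner concedes at most
\[
O\big(\sqrt{NT}\log^3T+N^3\log^5T\big)
\]
to every optimizer (Theorem~\ref{thm:main}). The hidden constant is absolute. It does not depend on the payoffs, their precision, or the number of the optimizer's actions. There are games in which every learner concedes $\Omega(\sqrt{NT})$ (Theorem~\ref{thm:awarelower}), so the minimax excess is $\tilde\Theta(\sqrt{NT})$ for $T\ge N^5$. This is also the minimax rate of swap regret. In effect, a learner who knows her payoffs can replace $C_G$ by a polylogarithm.

For game-agnostic learners the answer is different. Every such learner concedes $\Omega(N^{2/3}\sqrt T/\log T)$ in some game (Theorem~\ref{thm:agnosticlower}), although she could have swap regret $\tilde O(\sqrt{NT})$. Thus non-manipulability and no swap regret, which are equivalent asymptotically, have polynomially different rates. The condition number can still be removed almost entirely. With $b$-bit payoffs, $C_G$ can be $2^b$ or more, while our bound depends on $b$ only through $\sqrt{\log b}$ (Theorem~\ref{thm:agnostic}). We also give a polynomial-time learner whose bound is polynomial in $N$ and $b$ (Theorem~\ref{thm:efficient}).

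\begin{center}
\begin{tabular}{lll}
\toprule
Learner & Lower bound (large $T$) & Upper bound\\
\midrule
game-aware & $\Omega(\sqrt{NT})$ & $\tilde O(\sqrt{NT}+N^3)$\\
game-agnostic & $\Omega(N^{2/3}\sqrt T/\log T)$ & $O(N\sqrt{T\log(NTb)})$\\
game-agnostic, bandit feedback & $\Omega(T)$ & $O(T)$\\
\bottomrule
\end{tabular}
\end{center}

Two limitations should be stated. The learners of Theorems~\ref{thm:main} and~\ref{thm:agnostic} are not computationally efficient. And in the game-agnostic case we do not close the gap between $N^{2/3}$ and $N$.

\paragraph{Comparison to prior work.}
\citet{LC25} make the bound of \citet{DSS19} explicit and extend it to principal--agent problems. Their constant is inversely proportional to the \emph{inducibility gap}, the margin by which each learner action can be made a best response. \citet{MMSS22} prove the converse, that linear swap regret can be exploited. The closest result to ours is due to \citet{ACMMSS25}, whose distinction between game-aware and game-agnostic learners we use. They approach the set of zero-swap-regret outcomes in Euclidean distance. Their algorithm is efficient and covers polytope games. In a normal-form game with $M$ optimizer actions, this approach gives excess $O(\sqrt{MNT})$ for a game-aware learner. This says nothing until $T$ exceeds $M$, and $M$ is huge when the optimizer chooses among contracts or mechanisms. Theorem~\ref{thm:main} removes the dependence on $M$ while keeping the optimal dependence on $N$. For first-price auctions, specialized robust bidders are known \citep{KSS24,Zhao26}.

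\paragraph{Other related work.}
Manipulation of mean-based learners was first studied by \citet{BMSW18}, and optimizing against multiplicative weights is NP-hard \citep{ADR25}. \citet{CFLW26} study non-manipulability with several learners. Swap regret $O(\sqrt{NT\log N})$ is due to \citet{BM07}, and nearly matching lower bounds to \citet{DDFG24} and \citet{PR24}. The randomly skipped phases in Theorem~\ref{thm:awarelower} are borrowed from these lower bounds.

We also use several known tools. Playing a stationary distribution comes from \citet{BM07}. Passing to a Bayesian adversary and chaining martingales are standard in online learning \citep{AABR09,RST15}. Sparsification by sampling is Maurey's method \citep{Pisier81}. The betting schemes of Section~\ref{sec:bets} are modelled on universal portfolios \citep{Cover91,KV02}. The main new ingredient is a bound, in terms of hitting times, on the statistical complexity of the actions that a stationary distribution plays.

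\section{Model and Preliminaries}

\subsection{Games and equilibria}

The optimizer has a finite action set $\A$ and the learner has actions $[N]$, with $N\ge2$. Utilities $u_O(a,j)$ and $u_L(a,j)$ lie in $[-1,1]$ and extend bilinearly to mixed strategies. The \emph{reward vector} of $a\in\A$ is $r^a=(u_L(a,j))_{j\in[N]}$, and $K=\{r^a:a\in\A\}$. The game has \emph{$b$-bit payoffs} ($b\ge1$) if every $u_L(a,j)$ is a multiple of $2^{-b}$.

\begin{definition}
The \emph{Stackelberg value} $V$ is the maximum of $u_O(\alpha,j)$ over all $\alpha\in\Delta(\A)$ and all best responses $j$ to $\alpha$.
\end{definition}

\subsection{Learners and manipulation}

In round $t$ the learner chooses $y_t\in\Delta([N])$ and the optimizer chooses $a^t$. She draws her action from $y_t$ and observes $r_t=r^{a^t}$. A game-agnostic learner knows only $N$, $T$ and $b$ in advance. A game-aware learner also knows $u_L$. Neither knows $u_O$.

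\begin{definition}
The optimizer's \emph{excess} is $\sum_{t=1}^Tu_O(a^t,y_t)-VT$.
\end{definition}

Our upper bounds hold against adaptive optimizers, and our lower bounds use non-adaptive ones. For any $\pi:[N]\to[N]$, the payoff $u_O(a,j)=\frac12(u_L(a,\pi(j))-u_L(a,j))$ has $V\le0$. So a learner with excess at most $R$ for every $u_O$ has swap regret at most $2R$.

\subsection{Rate matrices}

A \emph{rate matrix} $L$ is a nonnegative $N\times N$ matrix with zero diagonal. It defines a continuous-time Markov chain on $[N]$, and we write
\[
(Lr)_j=\sum_kL_{jk}(r_k-r_j).
\]
Call $L$ \emph{admissible} if $Lr\ge-1$ coordinatewise for all $r\in K$. Let $\phi(z)=\max(-1,\min(1,z))$, applied coordinatewise, and set
\[
\Gain(L)=\sum_{t=1}^T\ip{y_t}{\phi(Lr_t)}.
\]
The first lemma shows that rate matrices describe all optimizers. The second collects standard facts about Markov chains. Both are proved in the appendix.

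\begin{lemma}\label{lem:dual}
(a) For every $u_O$ there is an admissible $L$ such that, on every transcript, the excess is at most $2\Gain(L)$. With $b$-bit payoffs, the entries of $L$ can be taken at most $2^B$, where $B=N(b+1+\log_2N)$.

(b) If $u_O(a,\cdot)=Lr^a$ for some rate matrix $L$, then $V\le0$.
\end{lemma}

By a \emph{stationary distribution} $y$ of a rate matrix $Q$ we always mean one supported on a single closed communicating class $\C$. It satisfies $\ip y{Qr}=0$ for all $r$. For a nonempty $A\subseteq\C$, start the chain at $k\in\C$. Let $G_A(k,l)$ be the expected time spent at $l$ before hitting $A$. Let $w_A(k)=\sum_lG_A(k,l)$ be the expected hitting time, and let $\omega_A(k,\cdot)$ be the law of the first state visited in $A$.

\begin{lemma}\label{lem:markov}
For all $r\in\R^N$, $k,l\in\C$ and $j\in A$,
\begin{gather}
r_k-\sum_i\omega_A(k,i)r_i=-\sum_{l'}G_A(k,l')(Qr)_{l'},\label{eq:dynkin}\\
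\sum_{i\in A}y_i\sum_{k'}Q_{ik'}G_A(k',l)\le y_l,\label{eq:cycle}\\
G_{\{j\}}(k,l)=G_A(k,l)+\sum_i\omega_A(k,i)G_{\{j\}}(i,l),\label{eq:strong}\\
y_j\sum_{k'}Q_{jk'}\sum_i\omega_A(k',i)|r_i-r_j|\le\ip y{|Qr|}=2\ip y{(Qr)^-}.\label{eq:flow}
\end{gather}
In particular, taking $A=\C$, the quantity $y_j\sum_kQ_{jk}|r_k-r_j|$ is at most $\ip y{|Qr|}$.
\end{lemma}

\section{Playing against game-aware learners}

\subsection{Holding the optimizer to the Stackelberg value}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every payoff matrix $u_L$ with $N$ learner actions and every $T\ge3$, some game-aware learner has excess at most
\[
C\big(\sqrt{NT}\log^3T+N^3\log^5T\big)
\]
for every $u_O$ and every sequence of optimizer actions.
\end{theorem}

The difficulty is that a row of an admissible $L$ can contain huge entries whose effects cancel. Treating each row as an arbitrary point in $N$ dimensions would give $N\sqrt T$. The idea of the proof is that a stationary distribution cannot put much weight on a complicated row. If action $j$ has probability about $1/n$, then at most $n$ actions have probability $1/n$ or more, and the chain returns to this set quickly. So row $j$ is an $n$-dimensional function plus a remainder that can be sparsified.

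\begin{proof}
Write $\Lambda=\log T$. We may assume $T\ge N$. We may also assume that no two learner actions have identical payoffs, since deleting a duplicate cannot increase $V$. Hence $d_{jk}=\max_{r\in K}|r_k-r_j|$ is positive for $j\ne k$.

By Lemma~\ref{lem:dual} it is enough to bound $\Gain(L)$ for all admissible $L$. The maps from histories to mixed actions form a compact convex set, and $\Gain(L)$ is affine in this map. By the minimax theorem \citep{Fan53}, we may therefore fix a finitely supported distribution of $(L,r_1,\dots,r_T)$, with $L$ admissible and $r_t\in K$. It suffices to find a learner who knows this distribution and for whom $\E\,\Gain(L)$ obeys the bound.

Let $\E_t$ denote expectation given $r_1,\dots,r_{t-1}$. Let $\mu_t$ be the conditional law of $r_t$, and let $\bar r_t$ be its mean. For a function $\psi$ on $K$, write $\mu_t[\psi]=\sum_r\mu_t(r)\psi(r)$. Here $\psi$ is held fixed, even if it depends on $L$ or on later rounds.

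\medskip\noindent\textbf{Step 1 (The learner).}
Let $\bar L_t=\E_tL$, which is admissible. Define a second admissible matrix $W_t$ row by row. The candidates for row $j$ are the zero row, row $j$ of $\bar L_t$, and the $N-1$ rows with a single entry $1/d_{jk}$ in position $k$. Choose a candidate that maximizes $\delta_{tj}:=(W_t\bar r_t)_j$. The learner plays a stationary distribution $y_t$ of $Q_t=\bar L_t+W_t$. Let $\C_t$ be its support, and note that $Q_tr\ge-2$ on $K$. Set
\[
\Gamma_t=\ip{y_t}{\delta_t}+\mu_t\big[\ip{y_t}{(\bar L_tr-1)^+}\big]\ \ge0 .
\]
On $[-1,\infty)$ the function $\phi(z)=z-(z-1)^+$ is concave. Stationarity gives $\ip{y_t}{\bar L_t\bar r_t}=-\ip{y_t}{\delta_t}$. So Jensen's inequality yields
\begin{equation}\label{eq:drift}
\E_t\,\mu_t\big[\ip{y_t}{\phi(Lr)}\big]\le-\Gamma_t .
\end{equation}
The choice of $W_t$ gives $Q_t\bar r_t\le2\delta_t$, and $(Q_tr-2)^+\le2(\bar L_tr-1)^+$ on $K$. Therefore
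\begin{equation}\label{eq:credit}
\ip{y_t}{|Q_t\bar r_t|}\le4\Gamma_t,\qquad
\mu_t\big[\ip{y_t}{(Q_tr-2)^+}\big]\le2\Gamma_t,\qquad
\bar r_{ti}-\bar r_{tj}\le\delta_{tj}d_{ji}.
\end{equation}
It remains to bound the fluctuation
\[
Z=\sum_{t,j}y_{tj}\Big(\phi((Lr_t)_j)-\mu_t\big[\phi((Lr)_j)\big]\Big),
\]
because \eqref{eq:drift} gives $\E\,\Gain(L)\le\E Z-\E\sum_t\Gamma_t$.

\medskip\noindent\textbf{Step 2 (Grouping the rounds).}
Terms with $y_{tj}<1/T$ contribute at most $2N$ to $Z$. For any other pair $(t,j)$, let $n$ be the power of two with $1/n\le y_{tj}<2/n$. Let $A=\{i:y_{ti}\ge1/n\}$, so that $j\in A$ and $|A|\le n$. Let $\lambda$ be row $j$ of $L$. It is almost surely supported in $\C_t$, because $Q_t\ge\bar L_t$ entrywise. Using the chain $Q_t$, define for $k\in\C_t$
\[
w^t_k=w_A(k),\qquad H^t_k=w_{\{j\}}(k),\qquad D^t_k=d_{jk}+\sum_i\omega_A(k,i)d_{ji}.
\]
By \eqref{eq:strong} and \eqref{eq:cycle}, $w^t\le H^t$ and $\E_t\ip\lambda{H^t}\le n$. The right side of \eqref{eq:flow} is at most $4$ for $r\in K$. For each $i$, apply \eqref{eq:flow} to a vector $r$ attaining $d_{ji}$, once with the set $A$ and once with $\C_t$. Summing over $i$ gives $\E_t\ip\lambda{D^t}\le8nN$.

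Let $c$ be the least power of two that is at least $\max(1,\E_t\ip\lambda{w^t})$. Then $c\le n$, and $c/n\le y_{tj}(1+2\E_t\ip\lambda{w^t})$. In a fixed round, the actions $j$ with a given value of $n$ all lie in the same set $A$. By \eqref{eq:cycle}, their terms $y_{tj}\E_t\ip\lambda{w^t}$ sum to at most $1$. There are $O(\Lambda)$ values of $n$, so in every round
\begin{equation}\label{eq:budget}
\sum_j c/n=O(\Lambda).
\end{equation}

For a triple $(j,n,c)$, the \emph{bucket} $I$ is the set of rounds in which action $j$ has parameters $n$ and $c$. Whether $t\in I$ is determined by $r_1,\dots,r_{t-1}$. There are $O(N\Lambda^2)$ buckets. Fix one, and for $t\in I$ put
\[
x_t=\frac{\ip\lambda{w^t}}c+\frac{\ip\lambda{H^t}}n+\frac{\ip\lambda{D^t}}{nN},\qquad x_I=\min_{t\in I}x_t,
\]
with $x_I=0$ if $I$ is empty. We have $\E_tx_t\le10$. Since $x_I$ is at most the value of $x_t$ in the first round of $I$,
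\begin{equation}\label{eq:x}
\E\,x_I\le10,\qquad\E\sum_{t\in I}x_t\le10\,\E|I| .
\end{equation}
Finally, again using the chain $Q_t$, define
\begin{align*}
e^t_k(r)&=\sum_lG_{\{j\}}(k,l)\big((Q_tr)_l-2\big)^+,\\
\beta_t&=5nN\delta_{tj}x_t+\sum_k\lambda_k\big(5|\bar r_{tk}-\bar r_{tj}|+\mu_t[e^t_k]\big).
\end{align*}
By \eqref{eq:cycle}, \eqref{eq:flow} and \eqref{eq:credit},
\begin{equation}\label{eq:beta}
\E_t\beta_t\le n\,(50N\delta_{tj}+22\Gamma_t).
\end{equation}

\medskip\noindent\textbf{Step 3 (Sparse approximation).}
Call a function \emph{$s$-sparse} if it is a linear combination of at most $s$ of the differences $r_k-r_j$. Fix a realization in which $I$ is nonempty, and let $f(r)=(Lr)_j$. We claim that for every integer $m\ge n$ there is a $2m$-sparse function $f_m$, with $|f_m|\le3nN^2x_I$ on $K$, such that
\begin{equation}\label{eq:sparse}
\sum_{t\in I}\mu_t\big[(\phi(f_m)-\phi(f))^2\big]\le\frac{80nc}m\,x_I\sum_{t\in I}x_t+8\sum_{t\in I}\beta_t .
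\end{equation}

Choose $\tau\in I$ with $x_\tau=x_I$. With the set $A$ and the chain of round $\tau$, let $h_k(r)=\sum_i\omega_A(k,i)r_i$ and $\rho_k(r)=r_k-h_k(r)$. Here and below, $k$ ranges over the support of $\lambda$. Then
\[
f=\sum_k\lambda_k(h_k-r_j)+\sum_k\lambda_k\rho_k .
\]
The first sum is $n$-sparse. Both $|h_k-r_j|$ and $|\rho_k|$ are at most $D^\tau_k$ on $K$.

Now take any $t\in I$, and put $U_k=2H^\tau_k+2H^t_k$. For $r\in K$, equation \eqref{eq:dynkin} in round $\tau$ gives $\rho_k\le2w^\tau_k$. Together with \eqref{eq:strong}, it also gives $h_k-r_j\le2H^\tau_k$. Equation \eqref{eq:dynkin} in round $t$ gives $r_j-r_k\le2H^t_k+e^t_k$. Hence
\[
-U_k-e^t_k\le\rho_k\le2w^\tau_k\le U_k\qquad\text{on }K.
\]
By \eqref{eq:credit}, $-\rho_k(\bar r_t)$ is at most $s_k:=\delta_{tj}D^\tau_k+|\bar r_{tk}-\bar r_{tj}|$. Therefore
\[
\mu_t[|\rho_k|]=2\mu_t[\rho_k^+]-\rho_k(\bar r_t)\le4w^\tau_k+s_k .
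\]
Split $\rho_k=\rho'_k+\rho''_k$, where $\rho'_k=\max(\rho_k,-U_k)$ if $s_k\le w^\tau_k$ and $\rho'_k=0$ otherwise. In both cases
\begin{equation}\label{eq:split}
\mu_t[(\rho'_k)^2]\le5w^\tau_kU_k,\qquad\mu_t[|\rho''_k|]\le5s_k+\mu_t[e^t_k].
\end{equation}

Choose a distribution $p$ on the support of $\lambda$ with $p_k\ge1/(2N)$ and $2p_k\ip\lambda{w^\tau}\ge\lambda_kw^\tau_k$. Draw $m$ independent indices from $p$. Let $\hat\lambda_k$ be $\lambda_k/(mp_k)$ times the number of draws equal to $k$, and set
\[
f_m=\sum_k\lambda_k(h_k-r_j)+\sum_k\hat\lambda_k\rho_k .
\]
This function is $2m$-sparse. Since $\hat\lambda_k\le2N\lambda_k$, it is bounded by $3N\ip\lambda{D^\tau}\le3nN^2x_I$.

Write $f_m-f=u+v$, where $u=\sum_k(\hat\lambda_k-\lambda_k)\rho'_k$ and $v=\sum_k(\hat\lambda_k-\lambda_k)\rho''_k$. Then
\[
(\phi(f_m)-\phi(f))^2\le\min\big(4,(u+v)^2\big)\le2u^2+4|v|.
\]
Average over the draws and use \eqref{eq:split} and $x_\tau\le x_t$. The average of $\mu_t[u^2]$ is at most
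\[
\frac1m\sum_k\frac{\lambda_k^2}{p_k}\,5w^\tau_kU_k\le\frac{10}m\ip\lambda{w^\tau}\ip\lambda U\le\frac{40nc}m\,x_Ix_t .
\]
The average of $\mu_t[|v|]$ is at most $2\sum_k\lambda_k\mu_t[|\rho''_k|]\le2\beta_t$. The draws do not depend on $t$, so some outcome of the draws satisfies \eqref{eq:sparse}.

\medskip\noindent\textbf{Step 4 (Chaining).}
For each $j$, fix nested families $\F_1\subseteq\F_2\subseteq\cdots$ containing $0$, where $\F_s$ is a $1/T$-net, in the supremum norm on $K$, of the $s$-sparse functions bounded by $T^{10}$. These functions lie in a union of at most $N^s$ balls of dimension at most $s$. So we can take $\log|\F_s|=O(s\Lambda)$, whatever $K$ is.

Apply the inequality of \citet{Freedman75}, with a union bound over buckets, over $s\le N$, over pairs $\psi,\psi'\in\F_s$, and over dyadic values of the conditional variance. With probability $1-O(1/T)$, all the functions $\Delta=\phi(\psi)-\phi(\psi')$ satisfy
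\begin{equation}\label{eq:freedman}
\sum_{t\in I}y_{tj}\big(\Delta(r_t)-\mu_t[\Delta]\big)\le\frac{O(1)}n\Bigg(\sqrt{s\Lambda\sum_{t\in I}\mu_t[\Delta^2]}+s\Lambda\Bigg).
\end{equation}
By \eqref{eq:x}, with probability $1-O(1/T)$ every bucket also has $x_I\le T^5$. Then $f$ and all the $f_m$ are bounded by $T^{10}$. The failure of these events contributes $O(1)$ to $\E Z$, so assume that they hold.

Consider the chain $0,f_n,f_{2n},f_{4n},\dots,f$, which uses $f_m$ for the powers of two $m$ with $n\le m<N$. Round each function to the net. The chain has $O(\Lambda)$ links. The first link has $s=O(\min(n,N))$ and $\sum_t\mu_t[\Delta^2]\le|I|$. The link leaving $f_m$ has $s=O(m)$, and its sum $\sum_t\mu_t[\Delta^2]$ is at most a constant times one plus the right side of \eqref{eq:sparse}. By \eqref{eq:freedman}, the bucket contributes to $Z$ at most
\[
O(\Lambda^{3/2})\Bigg(\sqrt{\frac{|I|}n}+\sqrt{\frac cn\,x_I\sum_{t\in I}x_t}+\sqrt{\frac N{n^2}\sum_{t\in I}\beta_t}\Bigg)+O(N\Lambda^2).
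\]
By Cauchy--Schwarz and \eqref{eq:x}, the first two square roots have expectation $O(\sqrt{(c/n)\E|I|})$. Summing over all buckets, \eqref{eq:budget} and \eqref{eq:beta} give
\[
\sum_I\frac cn\,\E|I|=O(T\Lambda),\qquad\sum_I\frac1{n^2}\,\E\sum_{t\in I}\beta_t\le72N\,\E\sum_t\Gamma_t .
\]
Applying Cauchy--Schwarz over the $O(N\Lambda^2)$ buckets, we conclude that
\begin{align*}
\E Z&\le O\Big(\Lambda^3\sqrt{NT}+\Lambda^{5/2}N^{3/2}\big(\E\textstyle\sum_t\Gamma_t\big)^{1/2}+N^2\Lambda^4\Big)\\
&\le\E\sum_t\Gamma_t+O\big(\Lambda^3\sqrt{NT}+N^3\Lambda^5\big).
\end{align*}
The first term is cancelled by \eqref{eq:drift}.
\end{proof}

\subsection{A matching lower bound}

All our lower bounds use payoffs $u_O(a,\cdot)=Lr^a$, so that $V\le0$ by Lemma~\ref{lem:dual}(b). They remain valid if weakly dominated actions are excluded, as in \citet{DSS19}. Indeed, for each $l\in[N]$ we can add an optimizer action, never played, whose reward vector is a tiny positive multiple of the $l$th unit vector.

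\begin{theorem}\label{thm:awarelower}
For every $N\ge2$ and $T\ge4N^3$ there is a payoff matrix $u_L$ such that every game-aware learner concedes expected excess $\Omega(\sqrt{NT})$ to some optimizer.
\end{theorem}

\begin{proof}
Let $q=\lfloor N/2\rfloor$, and arrange the actions in pairs $(g,\pm1)$ with $g\in[q]$. If $N$ is odd, duplicate one action. Let $m=\lfloor T/q\rfloor$ and $\eps=1/(3\sqrt m)$, so that $q\eps\le1/16$. Draw independent fair signs $\sigma_g$ and fair bits $\theta_g$, except that $\theta_1=0$.

There are $q$ phases of $m$ rounds. If $\theta_h=1$, all rewards in phase $h$ are zero, as they are after the last phase. If $\theta_h=0$, then in round $t$ of phase $h$ the action $(g,s)$ earns
\[
-1\ \text{ if }g<h,\qquad s\xi_t/2\ \text{ if }g=h,\qquad-(g-h)\eps\ \text{ if }g>h,
\]
where the $\xi_t$ are independent signs with mean $\sigma_h\eps$. Let $K$ consist of all these possible vectors.

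In the rate matrix $L$, each action of pair $g$ has rate $\theta_g/2$ to each action of pair $g-1$. If $g<q$, it also has rate $\eps/2$ to each action of pair $q$. In addition, $(g,-\sigma_g)$ has rate $1$ to $(g,\sigma_g)$. Then $|Lr|\le3$ on $K$, and we take $u_O(a,\cdot)=Lr^a/3$.

Fix a round $t$ in phase $h$, and condition on the history and on $\theta_h=0$. Let $\pi_t\le1/2$ be the smaller of the conditional probabilities of $\sigma_h=1$ and $\sigma_h=-1$. The conditional mean of $(Lr_t)_{(g,s)}$ is at least
\begin{itemize}
\item $\eps(1-q\eps)$ if $g<h$;
\item $\eps/2-q\eps^2$ if $g>h$, since $\theta_g$ is still a fair bit;
\item $\eps\pi_t-q\eps^2$ if $g=h$.
\end{itemize}
In all cases it is at least $\eps(\pi_t-1/16)$. By Pinsker's inequality, the laws of the phase under the two values of $\sigma_h$ are at total variation distance at most $\sqrt{3m\eps^2/2}<1/2$. Hence $\E\pi_t\ge1/4$. Since $\theta_h=0$ with probability at least $1/2$, the optimizer's expected utility is $\Omega(\eps qm)=\Omega(\sqrt{NT})$. Some realization of $L$ and the sequence does at least as well.
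\end{proof}

\section{Playing against game-agnostic learners}

We first record why existing algorithms have no uniform guarantee, and why the learner needs to see the whole reward vector.

\begin{proposition}\label{prop:standard}
Fix any horizon $T$.

(a) Let $N=3$, and suppose that each $y_t$ is a continuous function of the past reward vectors and uses no other information about the game. This holds for Blum--Mansour with multiplicative weights. Then the excess is at least $T/4$ in some game.

(b) Let $N=2$, and suppose that a game-agnostic learner sees only the reward of the action she plays. Then the expected excess is at least $3T/8$ in some game with $O(\log T)$-bit payoffs.
\end{proposition}

\begin{proof}
(a) On the constant sequence $(0,0,-1)$, some action receives total weight at least $T/3$. If it is one of the first two, lower its reward by a small $\delta>0$. By continuity its weight remains at least $T/4$. The action is now strictly dominated, so paying the optimizer $1$ for it and $0$ otherwise gives $V=0$.

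(b) Let $\delta$ be the largest power of two that is at most $1/(8T)$. Draw $z_t$ independently and uniformly from $\{\delta,2\delta,\dots,1/2\}$. The rewards are $(z_t+\delta,z_t)$ in one game and $(z_t,z_t+\delta)$ in the other. The laws of the learner's observations differ by at most $2\delta T\le1/4$ in total variation. So in one of the games she plays the dominated action at least $3T/8$ times in expectation. Conclude as in (a).
\end{proof}

\subsection{Removing the condition number}\label{sec:bets}

A game-agnostic learner does not know which rate matrices are admissible. We let her treat each possible row as a bet, and discard a bet when a reward vector refutes it.

\begin{theorem}\label{thm:agnostic}
There is a game-agnostic learner whose excess is $O(N\sqrt{T\log(NTb)})$ in every game with $b$-bit payoffs.
\end{theorem}

\begin{proof}
Let $\theta=1/(4NT)$. Consider the grid $\theta,\theta(1+\theta),\theta(1+\theta)^2,\dots$, stopped at its first point above $2^B$. A \emph{bet on $j$} is a vector $(\lambda_k)_{k\ne j}$ of grid points. There are $e^\kappa$ bets on each action, where $\kappa=O(N\log(NTb))$. Put
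\[
F_\lambda(r)=\sum_k\lambda_k\big(r_k-r_j+\theta|r_k-r_j|\big).
\]
If $F_\lambda(r)<-2$, we say that $r$ \emph{refutes} $\lambda$, and set $v_\lambda(r)=1$ and $u_\lambda(r)=0$. Otherwise set $v_\lambda(r)=0$ and $u_\lambda(r)=\min(1,F_\lambda(r))$.

Let $\eta=\sqrt{N\kappa/T}$. We may assume $\eta\le1/4$, since otherwise the bound is trivial. Every bet starts with weight $e^{-\kappa}$. After round $t$, the weight of a bet $\lambda$ on $j$ is multiplied by $1-v_\lambda(r_t)+\eta y_{tj}u_\lambda(r_t)$. Let $\bar u_j$ and $\bar v_j$ be the weighted averages over the bets on $j$. They are well defined, because the bet with all entries $\theta$ is never refuted. The learner plays a distribution $y$ that minimizes
\begin{equation}\label{eq:roundgame}
\max_r\ \sum_j\big(y_j\bar u_j(r)-\bar v_j(r)/\eta\big),
\end{equation}
where $r$ ranges over all $b$-bit vectors in $[-1,1]^N$.

We claim that the minimum is at most $4/T+\eta$. By the minimax theorem, fix a distribution $\mu$ of $r$. Let $g=\min_j\mu[\bar u_j]$ and $p=\sum_j\mu[\bar v_j]$. We must show that $g-p/\eta\le4/T+\eta$, and we may assume $g>0$. For each $j$, the bets with $\mu[u_\lambda]\ge g/2$ carry at least a $g/2$ fraction of the weight. So one of them has $\mu[v_\lambda]\le2\mu[\bar v_j]/g$. Let $Q$ have these bets as its rows, and let $y$ be a stationary distribution of $Q$.

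Suppose that $r$ refutes none of these bets. Let $s_j=\sum_kQ_{jk}|r_k-r_j|$, so that $(Qr)_j\ge-2-\theta s_j$. Summing \eqref{eq:flow} over $j$ gives $\ip ys\le2N(2+\theta\ip ys)$, and hence $\ip ys\le8N$. The $y$-average of the payoffs $u_\lambda(r)$ is therefore at most $\ip y{Qr}+8N\theta=2/T$. The remaining vectors $r$ have probability at most $2p/g$. It follows that $g/2\le2/T+2p/g$. Thus $g\le4/T+2\sqrt p\le4/T+\eta+p/\eta$, which proves the claim.

Let $\Phi$ be the sum over $j$ of the logarithm of the total weight on $j$. It starts at $0$. By $\log(1+z)\le z$ and the bound on \eqref{eq:roundgame}, it ends at most $4\eta+\eta^2T$.

Now take $L$ from Lemma~\ref{lem:dual}, and round each row up to the grid. The resulting bet $\lambda$ on $j$ satisfies $F_\lambda(r)\ge(Lr)_j-2N\theta$. So it is never refuted, and $u_\lambda(r_t)\ge\phi((Lr_t)_j)-1/T$. Keeping only these bets, and using $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we get
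\[
\Phi\ge-N\kappa+\eta(\Gain(L)-1)-4\eta^2T .
\]
Therefore $\Gain(L)\le5+5\eta T+N\kappa/\eta=O(\sqrt{N\kappa T})$.
\end{proof}

Replacing the grid by a log-concave density makes the algorithm efficient, at the price of a polynomial dependence on $b$. The proof is in the appendix.

\begin{theorem}\label{thm:efficient}
There is a randomized game-agnostic learner that runs in time $\mathrm{poly}(N,T,b)$ and has expected excess $O(N^{3/2}\sqrt{T(b+\log(NT))})$ in every game with $b$-bit payoffs.
\end{theorem}

\subsection{Beating the swap-regret rate}

We now show that no game-agnostic learner can match Theorem~\ref{thm:main}. In the construction below, the learner faces a different threat in each of about $N^{1/3}$ stages. She can insure herself against each threat by conceding a small amount per round. Only the threat of the last stage is real, but she cannot tell which stage is the last.

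\begin{theorem}\label{thm:agnosticlower}
There is an absolute constant $C$ such that the following holds for $T\ge CN^4$. Every game-agnostic learner concedes expected excess $\Omega(N^{2/3}\sqrt T/\log T)$ in some game with $N$ learner actions and $O(N^{4/3}\log T)$-bit payoffs.
\end{theorem}

\begin{proof}
Let $S=\lfloor(N/2)^{1/3}\rfloor$. Form $S$ \emph{groups} of $S^2$ actions each. Call the other $q=N-S^3$ actions \emph{main}, and number them $1,\dots,q$. There are $P=Sq=\Theta(N^{4/3})$ phases of $m=\lfloor T/P\rfloor\ge P^2$ rounds each. They are indexed by pairs $p=(g,j)\in[S]\times[q]$ in lexicographic order, which we identify with $1,\dots,P$.

Let $\ell=5\sqrt{\log T}$, and let $\eps$ be the largest power of two that is at most $1/(4\ell\sqrt m)$. Note that $\eps\le1/(4P)$. Let $\delta_p=\zeta^{-(P-p+1)}$, where $\zeta$ is the least power of two that is at least $T^2$. Draw independent fair signs $\xi_{tk}$ for all rounds and actions, and an independent uniformly random phase $p^*=(g^*,j^*)$.

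\medskip\noindent\textbf{The rewards.}
After phase $p^*$, all rewards are zero. In round $t$ of a phase $p=(g,j)\le p^*$:
\begin{itemize}
\item main action $j$ earns $\delta_p$, and the other main actions earn $0$;
\item action $k$ in group $g$ earns $\xi_{tk}-\eps$;
\item actions in earlier groups earn $-\eps$, and actions in later groups earn $0$.
\end{itemize}
The optimizer has one action for each reward vector that occurs. To normalize, halve all rewards and double all the rates below. The payoffs have $O(P\log T)$ bits.

\medskip\noindent\textbf{The optimizer.}
Let $X_{lk}$ be the sum of $\xi_{tk}$ over the rounds of phase $(g^*,l)$. The matrix $L$ has the following rates.
\begin{enumerate}
\item[(i)] Each main action other than $j^*$, and each action in a group after $g^*$, has rate $1/\delta_{p^*}$ to $j^*$.
\item[(ii)] Each action in a group up to and including $g^*$ has rate $1$ to main action $1$.
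\item[(iii)] Each main action $l$ has rate $\big(1+X_{lk}/(\ell\sqrt m)\big)/S$ to each action $k$ in group $g^*$.
\end{enumerate}

We show that, with probability $1-O(T^{-10})$, all rates are nonnegative and $|Lr_t|\le4\ell$ for all $t$. By Hoeffding's inequality, with this probability every partial sum of $\xi_{tk}$ from the start of a phase is at most $\ell\sqrt m$ in absolute value. The rates (iii) then lie in $[0,2/S]$. Rates (i) and (ii) contribute at most $1$ and $3$ to $|(Lr_t)_l|$. For (iii), the terms involving $\eps$ and $\delta_p$ contribute at most $1$, and it remains to bound $\sum_kL_{lk}\xi_{tk}$. Deleting $\xi_{tk}$ from $X_{lk}$, if it appears there, changes this sum by at most $1$. The coefficients are then independent of the signs of round $t$ and at most $3/S$ in absolute value. So Hoeffding's inequality bounds the rest by $3\ell$, except with probability $O(T^{-12})$ for each pair $(l,t)$.

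On this event we set $u_O(a,\cdot)=Lr^a/(4\ell)$, and otherwise $u_O=0$. In both cases $V\le0$. Since $|Lr_t|=O(T)$ always, the optimizer's expected utility is $\E\sum_t\ip{y_t}{Lr_t}/(4\ell)-O(1)$.

\medskip\noindent\textbf{The analysis.}
Fix a round $t$ in phase $p=(g,j)$. On the event $p^*\ge p$, the choice $y_t$ depends only on the earlier signs and the learner's own randomness, and not on $p^*$. Condition on the earlier signs. Assume that their partial sums obey the bound above; the other histories contribute $O(1)$ in total. Let $\nu_l$ be the conditional mean of $\mathbf 1\{p^*\ge p\}(Lr_t)_l$. There are four cases.
\begin{itemize}
\item \emph{$l$ is in a group after $g$.} All terms are nonnegative, and (i) contributes $1$ when $p^*=p$. So $\nu_l\ge1/P\ge\eps$.

\item \emph{$l$ is in a group up to and including $g$.} Rate (ii) applies, so $\nu_l\ge\eps(P-p+1)/P$.

\item \emph{$l$ is main and $l\ne j$.} As in the first case, (i) contributes at least $1/P$. Rates (iii) contribute nothing unless $g^*=g$, which has probability $1/S$. In that case they are independent of the signs of round $t$, and contribute at least $-2S\eps$ in conditional mean. So $\nu_l\ge1/P-2\eps\ge\eps$.

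\item \emph{$l=j$.} Rate (i), and rates (iii) when $g^*>g$, contribute at least $-1/T$ in total. The event that $g^*=g$ and $p^*\ge p$ has probability $(q-j+1)/P$. On this event $X_{jk}$ contains $\xi_{tk}$, so the conditional mean of the contribution of (iii) is at least
\[
S\Big(\frac1{\ell\sqrt m}-2(\eps+\delta_p)\Big)\ge S\eps .
\]
So $\nu_j\ge\eps(q-j+1)/q-1/T$.
\end{itemize}
Thus $\min_l\nu_l\ge-1/T$ in every round. Moreover, $\min_l\nu_l\ge\eps/2-1/T$ when $g\le\lceil S/2\rceil$ and $j\le\lceil q/2\rceil$, which covers at least a quarter of the phases. The optimizer's expected utility is therefore
\[
\Omega(\eps Pm/\ell)-O(1)=\Omega\big(\sqrt{PT}/\log T\big)=\Omega\big(N^{2/3}\sqrt T/\log T\big).
\]
Some realization of the game and the sequence does at least as well.
\end{proof}

For these games Theorem~\ref{thm:agnostic} gives $O(N\sqrt{T\log T})$. We expect the lower bound to be the truth, but have not proved it.

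\begin{conjecture}
For $b\le T$, some game-agnostic learner has excess $\tilde O(N^{2/3}\sqrt T+\mathrm{poly}(N))$ in every game with $b$-bit payoffs.
\end{conjecture}

It is also open whether the rate of Theorem~\ref{thm:main} can be attained in polynomial time.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:dual}}

\begin{proof}
(a) We dualize the linear programs that define $V$ \citep{CS06}. Fix $j$. Suppose that $x\in\R^\A_{\ge0}$ satisfies $\sum_ax_a(r^a_k-r^a_j)\le0$ for all $k$. Then either $x=0$, or $j$ is a best response to the normalization of $x$. In both cases $\sum_ax_a(u_O(a,j)-V)\le0$. By Farkas' lemma, there are numbers $L_{jk}\ge0$ with
\[
\sum_{k\ne j}L_{jk}(r^a_k-r^a_j)\ge\tfrac12\big(u_O(a,j)-V\big)\qquad\text{for all }a\in\A .
\]
The right side lies in $[-1,1]$. So $L$ is admissible and $u_O(a,j)-V\le2\phi((Lr^a)_j)$.

For the size bound, take a vertex of this polyhedron. After multiplication by $2^b$, the coefficients are integers, and the coefficients and right sides are at most $2^{b+1}$ in absolute value. Cramer's rule bounds each coordinate of the vertex by $(N2^{b+1})^N=2^B$.

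(b) If $j$ is a best response to $\alpha$ and $r=\sum_a\alpha_ar^a$, then $r_k\le r_j$ for all $k$. So $u_O(\alpha,j)=(Lr)_j\le0$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:markov}}

\begin{proof}
Equation \eqref{eq:dynkin} is Dynkin's formula at the hitting time of $A$. Equation \eqref{eq:strong} is the strong Markov property at the same time.

For \eqref{eq:cycle}, let $A'=\C\setminus A$. Let $\tilde Q$ be the generator, obtained from $Q$ by filling in the diagonal so that the rows sum to zero. The matrix $G_A$ equals $(-\tilde Q_{A'A'})^{-1}$ on $A'\times A'$ and vanishes elsewhere. Stationarity gives $y_AQ_{AA'}=-y_{A'}\tilde Q_{A'A'}$. So \eqref{eq:cycle} is an equality for $l\in A'$, and its left side is zero for $l\in A$.

Finally, \eqref{eq:dynkin} for the set $\{j\}$ and \eqref{eq:strong} give
\[
\sum_i\omega_A(k,i)|r_i-r_j|\le\sum_lG_{\{j\}}(k,l)\,|(Qr)_l| .
\]
Multiply by $y_jQ_{jk}$, sum over $k$, and apply \eqref{eq:cycle} for the set $\{j\}$. This is the inequality in \eqref{eq:flow}. The equality there follows from $\ip y{Qr}=0$.
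\end{proof}

\subsection*{Proof of Theorem~\ref{thm:efficient}}

\begin{proof}
Let $\kappa=N(B+\log_2(4NT))$ and $\eta=\sqrt{N\kappa/T}$. We may assume $\eta\le1/10$. For each $j$, a bet is now a point $\lambda$ of the box $[0,2^{B+1}]^{N-1}$, and $f_\lambda(r)=\sum_{k\ne j}\lambda_k(r_k-r_j)$. The weights on the box start as the uniform probability density. After round $t$ they are multiplied by
\[
\mathbf 1\{f_\lambda(r_t)\ge-2\}\cdot\big(1+\eta y_{tj}\min(1,f_\lambda(r_t))\big),
\]
so they remain log-concave. In each round the learner estimates the centroid of the weights on $j$ and uses it as row $j$ of a rate matrix $Q$. She plays a stationary distribution of $Q$.

\medskip\noindent\textbf{Step 1 (Sampling).}
A log-concave density given by an evaluation oracle can be sampled approximately in polynomial time \citep{LV06}. The dependence is polylogarithmic on the ratio of the outer and inner radii, and on the ratio of the maximum density to the density at a starting point. Our density is supported in the box, and is within a factor $e^{O(T)}$ of its maximum on $[0,1/(2N)]^{N-1}$. So the time is $\mathrm{poly}(N,T,b)$.

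Average polynomially many samples. With probability $1-1/T$, every estimated centroid is then accurate to within $1/T$ standard deviations in every direction. The complementary event adds $O(1)$ to the expected excess.

\medskip\noindent\textbf{Step 2 (One round).}
Fix a round and an action $j$. Let $Y=f_\lambda(r_t)$, where $\lambda$ is drawn from the normalized weights. Put
\[
p_j=\Pr(Y<-2),\qquad a_j=\E\big[\min(1,Y)\,\mathbf 1\{Y\ge-2\}\big].
\]
We claim that if $p_j\le e^{-2}$, then
\begin{equation}\label{eq:logconcave}
a_j\le(Qr_t)_j+5p_j+15/T .
\end{equation}
This is clear if $Y$ is identically zero. Otherwise $Y$ has a log-concave density, with mean $\bar Y$ and standard deviation $\sigma>0$. Its distribution function $F$ is log-concave, $F(\bar Y)\ge1/e$, and its density is at most $1/\sigma$ \citep{LV07}. Since $F(\bar Y)-F(-2)\ge1/5$, we get $\sigma\le5(\bar Y+2)$. Hence
\[
(Qr_t)_j\ge\bar Y-5(\bar Y+2)/T .
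\]
If $\bar Y\ge1$, the right side is at least $1-15/T$, which proves \eqref{eq:logconcave}. If $\bar Y<1$, log-concavity of $F$ gives $F(-2-z)\le p_je^{-z/3}$ for $z\ge0$. So $\E(-2-Y)^+\le3p_j$ and $a_j\le\bar Y+5p_j$, which again proves \eqref{eq:logconcave}.

Let $\Phi$ be the sum over $j$ of the logarithm of the total weight on $j$. In this round $\Phi$ increases by at most $\sum_j(\eta y_{tj}a_j-p_j)$. If some $p_j$ exceeds $e^{-2}$, this is at most $\eta-e^{-2}<0$. Otherwise it is at most $15\eta/T$, by \eqref{eq:logconcave} and $\ip{y_t}{Qr_t}=0$. So $\Phi$ ends at most $15\eta$.

\medskip\noindent\textbf{Step 3 (Conclusion).}
Take $L$ from Lemma~\ref{lem:dual}. Consider the cube of side $1/(2NT)$ whose lowest corner is row $j$ of $L$. It has initial weight at least $e^{-\kappa}$, and all its points satisfy $f_\lambda(r_t)\ge(Lr_t)_j-1/T\ge-2$. As in the proof of Theorem~\ref{thm:agnostic},
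\[
\Phi\ge-N\kappa+\eta(\Gain(L)-1)-4\eta^2T .
\]
Therefore $\Gain(L)=O(\sqrt{N\kappa T})=O\big(N^{3/2}\sqrt{T(b+\log(NT))}\big)$.
\end{proof}

\end{document}
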